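# Fourier transform between dual Teichmüller spaces.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Fourier transform between the decorated Teichmüller space and the Teichmüller space of surfaces with holes, as proposed by Fock. Its phase is Bonahon's intersection pairing, which we write as an explicit series in graph coordinates. We prove that this pairing is a global generating function of a canonical transformation between the two cotangent bundles. The transform is unitary and commutes with the mapping class group. Its kernel is the exponential of the pairing, with an explicit amplitude, to leading order in a small parameter. The duality and the transform are also obtained for closed surfaces. Finally we show that the analogous exponential kernel on lamination spaces does not define an isometry.

## 1. Introduction.

Fock's paper [F] poses two problems on Teichmüller spaces. One of them, quantisation, is solved there. The other is our subject. It asks for a Fourier transform between functions on the decorated Teichmüller space $\mathcal T^d$ and functions on the Teichmüller space $\mathcal T^H$ of surfaces with holes.

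The expected kernel is $e^{il}$, where $l$ is a function of two hyperbolic structures which becomes the length of a lamination when either structure goes to infinity. Fock suggested Bonahon's pairing [B] for $l$ and regarded this as the central question of the subject ([F], §7.4). The obstacle was the lack of a workable formula for the pairing. The later account [FG] treats the pairings in which at least one argument is a lamination.

Let $\mathcal T^H_\circ\subset\mathcal T^H$ be the open set of full measure on which no hole has length zero.

**Theorem.** *Let $S$ be a hyperbolic surface with holes, other than a pair of pants. There is a real-analytic function $l$ on $\mathcal T^d\times\mathcal T^H_\circ$, invariant under the mapping class group and asymptotic to the length of a lamination in each argument, with the following properties.*

**(A)** *In graph coordinates $u,z$, with all holes positively oriented, $l$ is the sum of $\sum_e u_ez_e$ and an explicit series of products of logarithms of cross-ratios, indexed by pairs of triangles.*

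**(B)** *The map $(m,m')\mapsto d_{m'}l$ is a diffeomorphism onto $T^*\mathcal T^H_\circ$. The map $(m,m')\mapsto d_ml$ is a diffeomorphism onto an open dense subset of $T^*\mathcal T^d$.*

**(C)** *There are unitary operators $\mathcal F_\hbar:L^2(\mathcal T^d)\to L^2(\mathcal T^H)$, $\hbar>0$, commuting with the mapping class group. On every compact part of phase space, $\mathcal F_\hbar$ differs by $O(\hbar)$ in operator norm from the operator with kernel*
$$(2\pi\hbar)^{-\frac12\dim\mathcal T^d}\,\bigl|\det\partial_u\partial_zl\bigr|^{1/2}\,e^{il/\hbar}.$$

The precise forms of (A) and (C) are (3.3) and (5.1). Statements (B) and (C) also hold for Bonahon's original function on closed surfaces.

The main step is (B). We show that the mixed second derivative of $l$ is negative when both structures are twisted along the same lamination, however far apart they are. The argument uses the monotone motion of boundary points under an earthquake, an idea of Kerckhoff [K]. On the diagonal of a closed surface, nondegeneracy is the known relation of this pairing to the Weil–Petersson metric [W2], [B]. Results in the spirit of (B) are known for a different function on closed surfaces, the area of minimal Lagrangian maps [BMS]. The decomposition of the Liouville measure over arcs comes from Basmajian [Ba] and Bridgeman [Br].

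Two limitations should be stated. The formula for the kernel is asymptotic in $\hbar$. Also, $\mathcal F_\hbar$ is obtained from the polar decomposition of Fock's integral operator by an adjustment which is not canonical, though it is invisible in the asymptotics. We do not know whether the adjustment is needed. Some correction to the plain kernel is needed already for laminations: we show that the isometry asserted in [F], §7.4, fails.

## 2. Surfaces and arcs.

**Coordinates.** Let $S$ have genus $g$ and $s\ge1$ holes, with $n=6g-6+2s>0$. Denote its fundamental group by $\pi$ and its mapping class group by $\mathcal D$. Fix an ideal triangulation $\Delta$, the dual of a three-valent fat graph. Its edges carry coordinates $u_e$ on $\mathcal T^d$ (signed distances between horocycles [P]) and $z_e$ on $\mathcal T^H$ (shears). They also carry coordinates on the lamination spaces $\mathcal L^d$ and $\mathcal L^H$. We write $\mu(u)$ and $\mu(z)$ for the laminations with these coordinates. The volume forms $du$ and $dz$ do not depend on $\Delta$.

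A point of $\mathcal T^d$ is a cusped structure $x\in\mathcal T$ together with numbers $c_k$, minus the logarithms of the lengths of the horocycles. Changing $c$ translates $u$ along a fixed subspace. We take linear coordinates $x\in\mathbb R^n$ on the quotient, normalised so that $du=dx\,dc$.

The signed length $L_k$ of a hole is the sum of $z_e$ over the edge ends at it. Complete $L$ to linear coordinates $(y,L)$ with $dz=dy\,dL$. Denote a level set of $L$ by $\mathcal T(L)$, and the set where all $L_k>0$ by $\mathcal T^+$. Changing orientations of holes identifies $\mathcal T^H_\circ$ with $2^s$ copies of $\mathcal T^+$.

**Known facts.** We use the following results.

(i) ([F], §§3–5 and 7.1; [FG].) The length functions $l_{\mathcal{TL}}(m',\mu)$ and $l_{\mathcal{LT}}(\mu,m)$ are continuous, and homogeneous in $\mu$. Among unbounded laminations with all $L_k\ge0$, those with positive coordinates $z'$ in some triangulation $\Delta'$ are dense, and for them $l_{\mathcal{LT}}=\sum z'_eu'_e$. The coordinate changes on $\mathcal T^H$ and on $\mathcal L^H$ differ by bounded amounts. The laminations with $L=0$ form the space $\mathcal L$ of compactly supported laminations. An element of $\mathcal L^d$ is an element of $\mathcal L$ together with weighted curves around the holes.

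(ii) ([W1], [G].) On $\mathcal T$ and on $\mathcal T(L)$, the twist vector $\tau_\gamma$ along a simple closed curve is dual to $d\ell_\gamma$ under the Weil–Petersson symplectic form. Here $\ell$ denotes length.

(iii) ([T], Theorem 5.1.) At each point of $\mathcal T$, the map $\nu\mapsto d\ell_\nu$ is a homeomorphism of $\mathcal L$ onto the cotangent space. Weighted simple closed curves are dense in $\mathcal L$.

(iv) ([M], [Pa].) A small complex deformation of the holonomy that keeps cusps parabolic is quasiconformally conjugate to it. For a point of $\mathcal T^+$, the critical exponent is less than $1$ and the limit set has measure zero.

**Arcs.** Lift $\Delta$ to the universal cover. An *arc* $a$ is a pair $pq$ of distinct vertices, taken modulo $\pi$. It need not project to a simple curve. Let $|a|$ be the number of edges it crosses. For $m\in\mathcal T^d$, let $u_a$ be its signed length between the horocycles, and put $\lambda_a=e^{u_a/2}$. These numbers satisfy the Ptolemy relation.

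Let $\Lambda=d\alpha\,d\beta/(\alpha-\beta)^2$ be the Liouville measure on unoriented geodesics. For four ideal points in cyclic order put
$$B(pq,rt)=\Lambda([p,q]\times[r,t])=\log\frac{\lambda_{pr}\lambda_{qt}}{\lambda_{pt}\lambda_{qr}}=\log\Bigl(1+\frac{\lambda_{pq}\lambda_{rt}}{\lambda_{pt}\lambda_{qr}}\Bigr).\tag{2.1}$$
This is the measure of the geodesics crossing both $pq$ and $rt$. It equals $\log\coth^2(d/2)$, where $d$ is the distance between them.

Now let $m'\in\mathcal T^+$. Each vertex $p$ determines a *gap* $I_p$, a component of the complement of the limit set. The *weight* of an arc is
$$w_{pq}(m')=\Lambda(I_p\times I_q)=\log\coth^2(d_{pq}/2),$$
where $d_{pq}$ is the distance between the corresponding boundary geodesics. Almost every geodesic has both ends in gaps. Hence Crofton's formula gives, for every closed curve $\gamma$,
$$\sum_aw_a\,i(a,\gamma)=\ell_\gamma(m').\tag{2.2}$$
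For a curve around a hole this is Basmajian's identity.

To compute the weight of an edge $e=pq$, place it at $(\infty,0)$, with adjacent vertices $-1$ and $e^{z_e}$. Let $z_1,z_2,\dots$ be the coordinates of the successive edges at $p$ to the left of $e$. Their endpoints converge to $-P$, where
$$P=1+e^{-z_1}+e^{-z_1-z_2}+\cdots.$$
This is a finite sum of exponentials divided by $1-e^{-L_k}$. Thus $I_p=(-\infty,-P)$. Similarly $I_q=(0,e^{z_e}/Q)$, with $Q$ the analogous series at $q$. The arcs crossing $e$ have total weight $-\log(1-e^{-w_e})$. Therefore
$$w_e=\log\Bigl(1+\frac{e^{z_e}}{PQ}\Bigr),\qquad \sum_aw_a|a|=\sum_e\log\bigl(1+PQe^{-z_e}\bigr).\tag{2.3}$$
Fix $L_0>0$. By (2.2) and (2.3),
$$\sum_aw_a(1+|a|)\le C(1+|z|)\quad\text{when all }L_k\ge L_0.\tag{2.4}$$

**Estimates.** Below, $C$ and $\varepsilon$ denote positive constants independent of the arc.

**1.** *For all $u$ one has $0\le u_a-i(a,\mu(u))\le 2|a|\log2$ and $|i(a,\mu(u))|\le(2|a|+1)\max_e|u_e|$.*

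**2.** *On a compact subset of $\mathcal T^d$ one has $\lambda_a\ge\varepsilon(1+|a|)$.*

**3.** *Each point of $\mathcal T^d$, respectively $\mathcal T^+$, has a complex neighbourhood to which all $u_a$, respectively all $w_a$, extend holomorphically, with*
$$\sup|u_a|\le C(1+|a|),\qquad \sum_a(1+|a|)\sup|w_a|<\infty.$$

*Proofs.* Apply the Ptolemy relation to $a$ and the first edge it crosses, and use induction. This writes $\lambda_a$ as a sum of at most $2^{|a|}$ Laurent monomials in the $\lambda_e$, each with at most $2|a|+1$ factors. Intersection numbers obey the same recursion with the sum replaced by the maximum. This gives estimate 1.

For estimate 2, take small disjoint horoballs. Outside them, the geodesic $a$ crosses a bounded number of edges per unit length. An excursion of length $\tau$ into a horoball crosses $O(e^{\tau/2})$ edges. Summing gives $1+|a|\le Ce^{u_a/2}$.

For estimate 3, fact (iv) shows that distinct vertices keep distinct fixed points on a small complex ball. So $\lambda_a$ has no zeros there, and the Laurent expansion gives $\operatorname{Re}u_a\le C(1+|a|)$. The Borel–Carathéodory inequality then bounds $|u_a|$ on a smaller ball.

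Likewise, the cross-ratio $e^{w_a}-1$ is holomorphic and omits $0,-1,\infty$. At the centre of the ball it equals $\sinh^{-2}(d_a/2)$. Fix $\theta$ between the critical exponent and $1$. The Schwarz lemma for the thrice-punctured sphere gives $|w_a|\le Ce^{-\theta d_a}$ on a smaller ball, with $d_a$ taken at the centre. Since $|a|\le C(1+d_a)$, the required series converges. ∎

## 3. Pairing of two Teichmüller spaces.

**Definition.** For $m\in\mathcal T^d$ and $m'\in\mathcal T^+$ put
$$l(m,m')=\sum_aw_a(m')\,u_a(m).\tag{3.1}$$
This is the length in $m$ of the Liouville current of $m'$, so it is Bonahon's pairing for surfaces with holes. By (2.2),
$$l=l_0(x,y,L)+\sum_kL_kc_k.\tag{3.2}$$
We extend $l$ to $\mathcal T^H_\circ$ by (3.2), keeping the signs of the $L_k$ and taking $l_0$ independent of the orientations of the holes. It therefore suffices to study $\mathcal T^+$.

For distinct triangles $t,t'$ of the lifted triangulation, enter $t$ through the side facing $t'$. Denote the other two sides of $t$ by $t^{\rm l}$ and $t^{\rm r}$, left and right. Define $t'^{\,\rm l}$ and $t'^{\,\rm r}$ in the same way.

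The function $l$ has the following properties.

**1** (analyticity). *It is real-analytic and $\mathcal D$-invariant.*

**2** (explicit formula). *Summing over unordered pairs of distinct triangles modulo $\pi$,*
$$l(m,m')=\sum_eu_ez_e+2\sum_{\{t,t'\}}B_m(t^{\rm r},t'^{\,\rm r})\,B_{m'}(t^{\rm l},t'^{\,\rm l}).\tag{3.3}$$

**3** (linear regime). *If $u$ stays in a compact set and all $z_e\to+\infty$, then $l=\sum_eu_ez_e+O(e^{-\min z_e})$.*

**4** (asymptotic compatibility). *For $z$ in a compact subset of $\mathcal T^+$, together with all derivatives in $z$,*
$$l(u,z)=l_{\mathcal{TL}}(z,\mu(u))+O(1).\tag{3.4}$$
*For $u$ in a compact set and all $L_k\ge L_0$, together with all derivatives in $u$,*
$$l(u,z)=l_{\mathcal{LT}}(\mu(z),u)+o(|z|).\tag{3.5}$$

*Proof of analyticity.* The series converges normally by estimate 3, and its definition involves no choices. ∎

*Proof of the explicit formula.* A geodesic of $m'$ from $I_p$ to $I_q$ crosses a bi-infinite sequence of edges $e_i$. Let $p_i$ and $q_i$ be the left and right ends of $e_i$. Call a turn *left* if $p_i=p_{i+1}$ and *right* otherwise. The description of the gaps in §2 shows that $p_i=p$ for $i\ll0$ and $q_j=q$ for $j\gg0$.

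Put $h(i,j)=u_{p_iq_j}(m)$. Then $u_{pq}=h(i,j)$ for $i\ll0\ll j$. Telescope this value into the terms $h(i,i)$, the terms $h(i,i+1)-h(i,i)-h(i+1,i+1)$, and the second differences
$$h(i,j)-h(i+1,j)-h(i,j-1)+h(i+1,j-1),\qquad j\ge i+2.$$

In the terms of the first two kinds, $u_{e_i}$ has total coefficient $+1$ if the turns before and after $e_i$ are left and right. It has coefficient $-1$ if they are right and left, and $0$ otherwise. The corresponding sets of geodesics have measures $\log(1+e^{z_e})$ and $\log(1+e^{-z_e})$. Integration against $\Lambda$ thus gives $\sum u_ez_e$.

A second difference vanishes unless the turn after $e_i$ is right and the turn before $e_j$ is left. In that case let $t,t'$ be the triangles in which these turns occur. Then $e_i=t^{\rm l}$ and $e_j=t'^{\,\rm l}$, and by (2.1) the second difference is $2B_m(t^{\rm r},t'^{\,\rm r})$. The geodesics crossing both $t^{\rm l}$ and $t'^{\,\rm l}$ have measure $B_{m'}(t^{\rm l},t'^{\,\rm l})$. These terms are positive, so we may integrate them one by one. ∎

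*Proof of property 3.* Put $\rho=e^{-\min z_e}$. Then $P,Q=1+O(\rho)$. By (2.3), $w_e=z_e+O(\rho)$ and $\sum w_a|a|=O(\rho)$. Every arc other than an edge has $|a|\ge1$, hence $|u_a|\le C|a|$. ∎

*Proof of the compatibility.* By (2.2) and continuity,
$$l_{\mathcal{TL}}(m',\mu)=\sum_aw_a(m')\,i(a,\mu).\tag{3.6}$$
Estimates 1 and 3 now give (3.4).

For (3.5), consider the functions $z\mapsto l(u,tz)/t$ as $t\to\infty$. If $\mu(z)$ has positive coordinates in some triangulation, they converge to $l_{\mathcal{LT}}(\mu(z),u)$, by property 3 applied in that triangulation. Such $z$ are dense and the limit is continuous. It remains to prove asymptotic equicontinuity on the sets where all $L_k(tz)\ge L_0$.

A finite reduced path $\sigma$ of $|\sigma|$ consecutively crossed edges is the crossing sequence of exactly one arc. Write $u_\sigma$ for the length of this arc, with $u_\emptyset=0$. Put
$$\delta_\sigma=u_\sigma-u_{\sigma'}-u_{\sigma''}+u_{\sigma'''},$$
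where $\sigma',\sigma'',\sigma'''$ omit the first edge, the last edge, and both. For a single edge put $\delta_\sigma=u_\sigma$. Then $u_a=\sum_{\sigma\subset a}\delta_\sigma$ whenever $|a|\ge1$.

If $|\sigma|\ge3$, the four arcs in $\delta_\sigma$ join the ends of two edges with no common vertex. Thus $\delta_\sigma$ is $\pm2B_m$ of these edges. Formula (2.1) and estimate 2 give $|\delta_\sigma|\le C/|\sigma|^2$.

Let $b_\sigma(z)$ be the total weight of the lifted arcs containing $\sigma$. For every $j$ we have $\sum_{|\sigma|=j}b_\sigma\le\sum w_a|a|$, where paths are taken modulo $\pi$. By (2.4), for every $M$,
$$l=\sum_ew_eu_e+\sum_{|\sigma|\le M}\delta_\sigma b_\sigma+O\bigl((1+|z|)/M\bigr),$$
with a constant independent of $M$.

Each $w_e$ and $b_\sigma$ is the measure of a box whose corners are endpoints of gaps. These corners are vertices of an ideal polygon. To obtain it, take finitely many triangles of the lifted triangulation and attach triangles reaching the other endpoints of the relevant gaps. Its shears have the form $z_e$ or $z_e-\log P$, so they are Lipschitz functions of $z$ where all $L_k\ge L_0$. The measure of a box is a Lipschitz function of the shears, by the flip rule. Hence the finite sum above is Lipschitz in $z$, which proves the equicontinuity.

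Finally, $l(\cdot,z)/(1+|z|)$ is bounded on fixed complex neighbourhoods, by estimate 3 and (2.4). Vitali's theorem gives the convergence of derivatives. ∎

## 4. Legendre duality.

Fix $L$ with positive entries, and regard $l_0$ as a function on $\mathcal T\times\mathcal T(L)$. Let $H=\partial_x\partial_yl_0$ be its mixed Hessian. A prime marks twist vectors on the second factor. We prove the following properties.

**1** (monotonicity). *If weighted simple closed curves $r_i\gamma_i$ converge to a nonzero $\nu\in\mathcal L$, then at every point*
$$\limsup_i H(r_i\tau_{\gamma_i},\,r_i\tau'_{\gamma_i})<0.$$

**2** (nondegeneracy). *The form $H$ is everywhere nondegenerate. Moreover, $d\ell_\nu$ vanishes nowhere on $\mathcal T(L)$ if $\nu\neq0$.*

**3** (growth). *For $x$ in a compact set and $|\alpha|\ge1$,*
$$|\partial_xl_0|\ge\varepsilon|y|-C,\qquad|\partial_x^\alpha l_0|\le C_\alpha(1+|y|).\tag{4.1}$$
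*The same holds with $x$ and $y$ exchanged. The constants are locally uniform in $L$.*

**4** (duality). *The maps $(x,y)\mapsto(x,\partial_xl_0)$ and $(x,y)\mapsto(y,\partial_yl_0)$ are diffeomorphisms onto $T^*\mathcal T$ and $T^*\mathcal T(L)$.*

*Proof of the monotonicity.* Let $\gamma$ be a simple closed curve and $g$ one of its lifts. Place $g$ at $(0,\infty)$ in the hyperbolic planes of both $m$ and $m'$. The twist multiplies the right side of $g$ by $e^t$ relative to the left side.

Suppose an arc of $m$ has ends $-X<0<Y$. Under this elementary twist its length becomes $2\log(X+e^tY)-t+\text{const}$. Its derivative at $t=0$ is $(Y-X)/(Y+X)$.

Let $\varpi$ be the monotone equivariant map from the circle of $m'$ to the circle of $m$. It collapses gaps to cusps. Write the geodesics of $m'$ crossing $g$ as $(-e^\alpha,e^\beta)$, and put
$$f(\alpha,\beta)=\frac{Y-X}{Y+X},\qquad -X=\varpi(-e^\alpha),\quad Y=\varpi(e^\beta).$$
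This function is nonincreasing in $\alpha$ and nondecreasing in $\beta$. Summing over arcs gives
$$\tau_\gamma l(m,m')=\int_{\mathbb R^2/\langle\gamma\rangle}f\,d\Lambda,\qquad d\Lambda=\frac{d\alpha\,d\beta}{4\cosh^2\frac{\alpha-\beta}2}.\tag{4.2}$$

Now twist $m'$ along $\gamma$ by $t>0$, and call the result $m'_t$. Normalise the boundary map $h_t$ of this twist so that the two regions adjacent to $g$ are scaled by $e^{\pm t/2}$. Then $h_t$ commutes with $\gamma$. The twist along any other lift moves the points behind that lift in the same direction as the twist along $g$ does. Consequently $h_t$ increases $\beta$ and decreases $\alpha$. Since $\varpi$ is replaced by $\varpi\circ h_t^{-1}$, we get
$$\tau_\gamma l(m,m')-\tau_\gamma l(m,m'_t)=\int_{\mathbb R^2/\langle\gamma\rangle}\bigl(f-f\circ h_t^{-1}\bigr)\,d\Lambda,\tag{4.3}$$
and the integrand is nonnegative.

To bound it from below, take a leaf $g_0$ of $\nu$ in the plane of $m'$. Choose a geodesic crossing $g_0$ with both ends in the limit set, and a small box $\mathcal B$ around it. The map $\varpi$ is nonconstant on each side of the box. Choose a small open neighbourhood $\mathcal N$ of $g_0$. We may assume that all crossings of geodesics from $\mathcal N$ with geodesics from $\mathcal B$ lie in a disc disjoint from its $\pi$-translates.

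Let $g_1,\dots,g_k$ be the lifts of $\gamma$ in $\mathcal N$. The domain in (4.3) is the space of pairs consisting of a lift of $\gamma$ and a geodesic crossing it, modulo $\pi$. By our choice, the sets $\{g_j\}\times\mathcal B$ embed in it disjointly.

Fix $j$ and normalise at $g_j$. At least $(k-1)/2$ of the other lifts lie on one side of $g_j$, say the right. The twist along a lift $(A_1,A_2)$ moves $\beta$ with speed
$$\frac{(e^\beta-A_1)(A_2-e^\beta)}{(A_2-A_1)\,e^\beta}.$$
For lifts in $\mathcal N$, this exceeds $1/2$ near the right side of $\mathcal B$, provided $\mathcal N$ is small. The lift $g_j$ itself contributes the speed $1/2$, and all remaining lifts push in the same direction. So for small $t$, the map $h_t^{-1}$ lowers $\beta$ on $\mathcal B$ by at least $\delta=kt/6$.

If $[\beta_1,\beta_2]$ is the right side of $\mathcal B$, monotonicity of $f$ gives
$$\int_{\beta_1}^{\beta_2}\bigl(f(\alpha,\beta)-f(\alpha,\beta-\delta)\bigr)\,d\beta\ \ge\ \delta\,\bigl(f(\alpha,\beta_2-\delta)-f(\alpha,\beta_1)\bigr)\ \ge\ \varepsilon\delta.$$
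By compactness, $\varepsilon$ depends on $\mathcal N$ and $\mathcal B$ but not on $\gamma$ or $j$. The case of the left side is symmetric.

The density of $\Lambda$ is bounded below on $\mathcal B$. Summing over $j$, we see that (4.3) is at least $\varepsilon' k^2t$ for small $t$. Hence
$$H(\tau_\gamma,\tau'_\gamma)\le-\varepsilon' k^2.$$
For $\gamma=\gamma_i$ we have $\liminf r_ik_i\ge\nu(\mathcal N)>0$, and the claim follows. ∎

*Proof of the nondegeneracy.* Let $r_i\gamma_i\to\nu\ne0$. By (ii) and (iii), the vectors $r_i\tau_{\gamma_i}$ converge to a vector $v_\nu$, and every nonzero tangent vector to $\mathcal T$ arises in this way. By (3.6), the differential $d\ell_\nu$ on $\mathcal T(L)$ is continuous in $\nu$. So $r_i\tau'_{\gamma_i}$ converges to its dual vector $v'_\nu$. Monotonicity gives $H(v_\nu,v'_\nu)<0$, which proves both statements. ∎

*Proof of the growth.* The upper bounds follow from (2.4) and estimates 1 and 3.

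Let $y\to\infty$ with $L$ in a compact set. Every limit $z_*$ of $z/|z|$ has $L=0$, so $\mu(z_*)$ is a nonzero element $\nu$ of $\mathcal L$. By (3.5), $\partial_xl_0/|z|$ converges to $d\ell_\nu$, which is nonzero by (iii). This gives the first inequality of (4.1).

For the exchanged inequality, choose a representative $u$ depending linearly on $x$. Let $\nu(x)$ be $\mu(u)$ with the curves around holes removed. It is continuous and homogeneous in $x$, and nonzero for $x\ne0$. By (3.4),
$$\partial_yl_0=\partial_y\ell_{\nu(x)}+O(1).$$
Now apply property 2. ∎

*Proof of the duality.* For fixed $x$, the map $y\mapsto\partial_xl_0$ is a local diffeomorphism of $\mathbb R^n$ by property 2. It is proper by property 3. It is therefore a covering, hence a diffeomorphism. The other map is treated in the same way. ∎

By (3.2), $\partial_cl=L$ and $\partial_Ll=\partial_Ll_0+c$. Thus property 4 proves (B). The image in $T^*\mathcal T^d$ consists of the covectors whose $c$-components are all nonzero. We also obtain
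$$J:=|\det\partial_u\partial_zl|=|\det H|>0.$$

## 5. Fourier transform.

**Definition.** Fock's integral operator, with a scale $\hbar$ inserted, is
$$K\psi(m')=(2\pi\hbar)^{-(n+s)/2}\int_{\mathcal T^d}e^{il(m,m')/\hbar}\,\psi(m)\,du.$$
The integration over $c$ is the ordinary Fourier transform. We use it to regard $\psi$ as a function of $(x,L)$. Then $K$ acts for each $L$ separately, with kernel $(2\pi\hbar)^{-n/2}e^{il_0/\hbar}$. Its domain consists of the smooth functions of $(x,L)$ with compact support on which no $L_k$ vanishes.

For $a\in C_c^\infty(\mathcal T\times\mathcal T^H_\circ)$, let $I(a)$ be the operator with this kernel multiplied by $a$. Put $F(a)=I(a\sqrt J)$.

By the duality of §4, we may also regard $a$ as a function of $(x,\xi,L)$ with $\xi=-\partial_xl_0$, or of $(y,\eta,L)$ with $\eta=\partial_yl_0$. Let $\mathrm{Op}^d(a)$ and $\mathrm{Op}^H(a)$ be the semiclassical pseudodifferential operators with these symbols. They act in $x$ and in $y$, with $L$ as a parameter, and their kernels are cut off to have compact support. Every compactly supported symbol on either side arises in this way, provided no $L_k$ vanishes on its support.

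The sign $\equiv$ means equality up to $O(\hbar)$ in operator norm. The transform has the following properties.

**1** (closability). *The operator $K$ takes values in $L^2(\mathcal T^H)$, is closable, and commutes with $\mathcal D$.*

**2** (polar part). *The partial isometry $U$ in the polar decomposition of its closure commutes with $\mathcal D$. For every $a$,*
$$U\,\mathrm{Op}^d(a)\equiv F(a)\equiv\mathrm{Op}^H(a)\,U.\tag{5.1}$$

**3** (unitarity). *There are unitary operators $\mathcal F_\hbar$ commuting with $\mathcal D$ that satisfy (5.1).*

Property 3 is statement (C).

*Proof of the closability.* Integration by parts using (4.1) shows that $K\psi$ decreases faster than any power of $|y|$. The same holds for the formal adjoint, by the exchanged inequalities. So the adjoint is densely defined. Equivariance follows from the invariance of $l$, $du$ and $dz$. ∎

*Proof of property 2.* By §4, the phase $l_0$ generates the graph of a diffeomorphism of cotangent bundles. The calculus of Fourier integral operators with compactly supported amplitudes ([Z], Chapters 10–11) therefore shows that $I(a)$ is uniformly bounded and
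$$I(b)\,\mathrm{Op}^d(a)\equiv I(ab)\equiv\mathrm{Op}^H(a)\,I(b),$$
$$I(b)^*I(a)\equiv\mathrm{Op}^d(a\bar b/J),\qquad I(a)\,I(b)^*\equiv\mathrm{Op}^H(a\bar b/J).$$

The first line extends to the amplitude $b=1$:
$$K\,\mathrm{Op}^d(a)\equiv I(a),\qquad K^*\,\mathrm{Op}^H(a)\equiv I(\bar a)^*.\tag{5.2}$$
Indeed, the kernel of $K\,\mathrm{Op}^d(a)$ is an integral over bounded $x,\xi$ with phase $l_0(x,y)+(x-x')\xi$. For large $|y|$, integration by parts in $x$ and (4.1) bound it by every power of $\hbar/|y|$. This part is negligible in the Hilbert–Schmidt norm, and the remaining part has compact support. The second formula is proved in the same way. By closedness, the ranges of $\mathrm{Op}^d(a)$ and $\mathrm{Op}^H(a)$ lie in the domains of the closure of $K$ and of $K^*$.

We need a form of the Davis–Kahan inequality [DK]. Let $D$ be self-adjoint and let $A\ge\varepsilon$ be bounded. Let $W$ be bounded, with range in the domain of $D$. If $\Pi$ is the spectral projection of $D$ onto $(-\infty,0]$, then
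$$\|\Pi W\|\le\varepsilon^{-1}\|DW-WA\|.\tag{5.3}$$
To see this, integrate the derivative of $e^{tD}\Pi We^{-tA}$ over $t\ge0$.

Choose a real cutoff $a_1$ equal to $1$ on the support of $a$, and put
$$D=\begin{pmatrix}0&K^*\\ K&0\end{pmatrix},\qquad W=\begin{pmatrix}\mathrm{Op}^d(a)\\ \mathrm{Op}^H(a_1)F(a)\end{pmatrix},\qquad A=\varepsilon+\mathrm{Op}^d(b)^*\mathrm{Op}^d(b).$$
Here $K$ stands for its closure, $\varepsilon$ is small, and $\varepsilon+|b|^2=J^{-1/2}$ on the support of $a$. The formulas above give
$$DW\equiv\begin{pmatrix}\mathrm{Op}^d(aJ^{-1/2})\\ I(a)\end{pmatrix}\equiv WA.$$
By (5.3), $\operatorname{sgn}(D)W\equiv W$. The off-diagonal entries of $\operatorname{sgn}D$ are $U^*$ and $U$, so
$$U\,\mathrm{Op}^d(a)\equiv F(a),\qquad U^*F(a)\equiv\mathrm{Op}^d(a).\tag{5.4}$$
Consequently
$$U^*\mathrm{Op}^H(a)\equiv U^*F(a)F(a_1)^*\equiv\mathrm{Op}^d(a)F(a_1)^*\equiv F(\bar a)^*.$$
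Taking adjoints completes (5.1). ∎

*Proof of the unitarity.* In each of the two spaces, let $\Omega$ be the invariant open set of surfaces having a nonperipheral closed geodesic shorter than $\hbar$. It is nonempty, and it misses any given compact set when $\hbar$ is small. Hence
$$V=(1-1_\Omega)\,U\,(1-1_\Omega)$$
also satisfies (5.4).

Apply (5.3) with $V$ in place of $K$, with $A=1$, and with $W$ the column formed by $\mathrm{Op}^d(a)$ and $F(a)$. This shows that the polar part of $V$ satisfies (5.4). It also shows that the projections onto $\ker V$ and $\ker V^*$ annihilate $\mathrm{Op}^d(a)$ and $F(a)$ up to $O(\hbar)$.

Let $G$ be the quotient of $\mathcal D$ acting effectively. It is the same for both spaces, since its kernel consists of the mapping classes fixing every edge. The action is properly discontinuous, and free almost everywhere. So both $L^2$ spaces, and both subspaces $L^2(\Omega)$, are isomorphic to $\ell^2(G)\otimes\ell^2$.

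Each of $\ker V$ and $\ker V^*$ contains this representation and is contained in it. By the Schröder–Bernstein theorem for unitary representations, they are isomorphic. Add any equivariant unitary isomorphism $\ker V\to\ker V^*$ to the polar part of $V$. The result $\mathcal F_\hbar$ is unitary and satisfies (5.4), hence (5.1). ∎

## 6. Applications and remarks.

### 6.1. Closed surfaces.

Let $S$ be closed, of genus at least two, and let $l(m,m')$ be the intersection number of the two Liouville currents. This function is symmetric and proper in each argument [B], and it is real-analytic [BCLS].

*The maps $(m,m')\mapsto d_ml$ and $(m,m')\mapsto d_{m'}l$ are diffeomorphisms $\mathcal T\times\mathcal T\to T^*\mathcal T$. Properties 1–3 of §5 hold on $L^2(\mathcal T)$ with the Weil–Petersson volume.*

*Proof.* Complex lengths have positive real part on quasi-Fuchsian space. Hence $|\partial^\alpha\ell_\gamma|\le C_\alpha\ell_\gamma$ on compact sets, uniformly over all closed curves. Weighted closed curves are dense among currents [B]. So the same bound holds for every current $\nu$, and $\ell_\nu$ depends continuously on $\nu$ with all its derivatives.

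The cosine formula [K] now gives (4.2), where $\varpi$ is a homeomorphism. The proofs of monotonicity and nondegeneracy apply unchanged.

Fix $m_0$. As $m'\to\infty$, the Liouville current of $m'$ divided by $l(m_0,m')$ accumulates only at nonzero laminations [B]. By (iii), which also holds for closed surfaces, we obtain (4.1) with $l(m_0,m')$ in place of $|y|$. This proves the duality.

The Fenchel–Nielsen coordinates of $m'$ are $O(l(m_0,m'))$. Thus large negative powers of $l(m_0,\cdot)$ are integrable, and the proofs of §5 apply. ∎

### 6.2. A uniqueness theorem.

Return to surfaces with holes. The following statement holds at every fixed value of $\hbar$.

*If $\psi$ is integrable with compact support on $\mathcal T^d$ and $K\psi$ vanishes on $\mathcal T^+$, then $\psi=0$.*

*Proof.* Let $\hat\psi$ be the ordinary Fourier transform in the coordinates $u$, and let all $z_e$ be positive. By property 3 of §3, $\hat\psi(tz)$ decreases exponentially as $t\to+\infty$. This function of $t$ is entire of exponential type and bounded on the real line. Unless it vanishes identically, the integral $\int\log|\hat\psi(tz)|\,dt/(1+t^2)$ must converge [Ko]. Therefore $\hat\psi$ vanishes on an open cone, and $\psi=0$. ∎

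### 6.3. The transform between lamination spaces.

Let $\mathcal L^h$ be $\mathcal L^H$ with the orientations of holes forgotten. In [F], §7.4, the kernel $e^{il_{\mathcal{LL}}}$, where $l_{\mathcal{LL}}$ is the intersection number, is asserted to give a multiple of an isometry from $L^2(\mathcal L^h)$ to $L^2(\mathcal L^d)$.

*Unless $S$ is the torus with one hole, this transform does not preserve orthogonality.*

*Proof.* There are at least four triangles, so some three of them form a pentagon with diagonals $e_1,e_2$. Flip $e_1$ and then $e_2$, obtaining diagonals $e_3,e_4$. Let $v$ denote the coordinates on $\mathcal L^d$ of the remaining edges. At $v=0$,
$$u_3=\max(0,u_2)-u_1,\qquad u_4=\max(0,u_3)-u_2.$$
Integrating first in $u_1$ and then in $u_2$, we find that, as a distribution in positive $z_j$,
$$\int e^{i(z_1u_1+z_2u_2-z_3u_3-z_4u_4)}\,du_1du_2=\frac{z_1z_4}{(z_1+z_3)(z_1+z_3+z_4)(z_2+z_4)(z_1+z_2+z_4)}.$$
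The right side is positive.

Take nonzero, nonnegative test functions $\varphi_j$ on $(0,\infty)$. Take also a test function $\chi$ of the remaining coordinates, supported in the positive orthant. The functions $\varphi_1\varphi_2\chi$ and $\varphi_3\varphi_4\chi$ are supported on the cones of two different triangulations, so they are orthogonal.

On these cones the transform is the ordinary Fourier integral. The scalar product of the two transforms is therefore
$$\int|\hat\chi(v)|^2\,\Phi(v)\,dv,$$
where $\Phi$ is bounded and continuous, and $\Phi(0)>0$ by the formula above. Dilating $\chi$ concentrates $|\hat\chi|^2$ at $v=0$, so this integral is nonzero for a suitable $\chi$. ∎
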